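# Exact limits on the lepton masses and CP phases in the ν2HDM⊗S₃ texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two Higgs doublet model with massive neutrinos and $S_3$ flavor symmetry, the Hermitian charged-lepton mass matrix and the Majorana neutrino mass matrix share two texture zeros. The allowed region of this texture has so far been explored by fits and scans. We determine it exactly, for arbitrary phases and all signs of the masses. A set of nonzero masses and oscillation parameters is excluded if and only if certain explicit $3\times3$ matrices are positive definite. For factorizable phases the test is the sign of a cubic discriminant, and the Majorana phases follow in closed form. With current data, every value of the Dirac phase is allowed for the normal hierarchy. The inverted hierarchy survives, but only if $m_3>11$ meV and $(M_l)_{33}<3$ MeV. If $(M_l)_{33}\ge m_\mu$, the hierarchy is normal, $m_1<17$ meV and $|m_{ee}|<3.7$ meV.

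## I. INTRODUCTION

The absolute neutrino mass scale, the mass hierarchy and the leptonic CP phases are still open questions. A global fit that includes JUNO now favors the normal hierarchy (NH) over the inverted one (IH) at $3.8\sigma$, with a Dirac phase $\delta\simeq194^\circ$ [1]. To test a flavor model against such data, one needs to know everything the model allows.

The ν2HDM⊗$S_3$ of Barradas-Guevara, Félix-Beltrán, Gonzalez-Canales and Zeleny-Mora [2] obtains zeros in the (1,1) and (1,3) entries of both lepton mass matrices from the sequential breaking of $S_3$. Their fit gave $\delta=(-69.8^{+5.5}_{-6.1})^\circ$ for NH and $\delta\simeq-80.8^\circ$ for IH, with narrow ranges for the Majorana phases and $|m_{ee}|$. These ranges assume factorizable phases. The phase ranges were found with three of the five parameters held fixed.

The texture itself is older [3]. Several scans found the IH to be excluded [4]. Branco, Emmanuel-Costa, González Felipe and Serôdio [5] counted eleven parameters for twelve observables and scanned the fully complex case. With the data of 2007 they found $m_1\gtrsim0.8$ meV for NH, and IH solutions only for $m_3\gtrsim40$ meV. Dev *et al.* [6] expressed the mass ratios and Majorana phases through the unknown charged-lepton parameters. A recent scan treats the texture in SO(10) with JUNO data [7]. To our knowledge, no necessary and sufficient condition in terms of observables has been given.

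Here we derive that condition. The main result is Theorem 2, which covers arbitrary phases. In the factorizable case, Theorem 1, the underlying linear algebra is the $3\times3$ instance of the anti-triangular reduction of Hermitian pencils studied by Mehl [8].

Section II contains the exact results and Section III compares them with the data. Section IV treats neutrinoless double beta decay and CP violation in oscillations, and Section V concludes. Two proofs are completed in the appendices.

## II. THE LEPTON MASS MATRICES IN THE ν2HDM⊗S₃

### A. Mass matrices with two texture zeros

In the flavor adapted basis,

$$
M_l=\begin{pmatrix}0&a_l&0\\a_l^*&b_l&c_l\\0&c_l^*&d_l\end{pmatrix},\qquad
M_\nu=\begin{pmatrix}0&a_\nu&0\\a_\nu&b_\nu&c_\nu\\0&c_\nu&d_\nu\end{pmatrix}. \tag{1}
$$

Here $b_l,d_l$ are real and the other entries are arbitrary complex numbers. As in the fit of Ref. [2], we impose Eq. (1) at low energy.

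The overall sign of $M_l$ is unphysical, so we take $d_l>0$. Since $M_l$ is indefinite and $\det M_l=-|a_l|^2d_l$, exactly one eigenvalue is negative. We write $D=\mathrm{diag}(\ell_e,\ell_\mu,\ell_\tau)$ with $|\ell_\alpha|=m_\alpha$, and speak of class $e$, $\mu$ or $\tau$ according to the negative entry. Then

$$
|a_l|^2=\Pi/d_l,\qquad \Pi=m_em_\mu m_\tau. \tag{2}
$$

By interlacing with the principal block $\mathrm{diag}(0,d_l)$, the entry $d_l$ lies between the two positive eigenvalues.

Let $V$ be the standard mixing matrix without Majorana phases. Put $U=V\,\mathrm{diag}(e^{i\alpha_i/2})$, $\hat m=\mathrm{diag}(m_1,m_2,m_3)$ with distinct $m_i$, and $N=U^*\hat mU^\dagger$. We call $(\hat m,V)$ *compatible* with a class if, for some $\alpha_i$ and some unitary $W$, the matrices

$$
M_l=W^\dagger DW,\qquad M_\nu=W^TNW
$$

have the form (1).

Let $u,v,w$ be the columns of $W$. The zeros say that $Du=a_l^*v$ and $Nu=a_\nu v^*$. Hence the texture exists exactly when

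$$
u^\dagger Du=0,\qquad Nu=\zeta Du^* \tag{3}
$$

has a solution with $u\ne0$ and $\zeta\in\mathbb C$. For the converse, take $v\propto Du$ and complete the orthonormal basis.

In terms of $p=V^\dagger u$ and $q=V^\dagger v$, these conditions become

$$
\sum_ip_i^*q_i=0,\qquad m_i|p_i|=|a_\nu||q_i|,\qquad \alpha_i=\arg(p_iq_i/a_\nu), \tag{4}
$$

where $\alpha_i$ is free if $m_ip_i=0$. This is a compact form of the relations in Ref. [6].

For positive masses the problem has an inversion symmetry. The matrices $M_l^{-1}$ and $M_\nu^{*-1}$ vanish at (2,2) and (2,3), and their (3,3) entries are $1/d_l$ and $1/d_\nu^*$. Exchanging $u$ and $v$ therefore gives a texture for $(D^{-1},\hat m^{-1},U)$.

### B. Factorizable phases

Let $S_k$ be the diagonal matrix with $-1$ in position $k$ and $+1$ elsewhere. Define

$$
\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)=\hat mS_k,\qquad H_k=V\hat mS_kV^\dagger .
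$$

The phases are factorizable if $M_\nu=PM^0P$ with $P$ diagonal unitary and $M^0$ real. Since $M^0$ is not definite, its eigenvalues can be taken to be the $\lambda_i$ for some $k$. The family fitted in Ref. [2] is class $\mu$, with $k=2$ for NH and $k=1$ for IH.

The characteristic polynomial of $D^{-1}H_k$ is $\rho^3-X\rho^2+Y\rho-Z$, where

$$
X=\sum_ih_i\lambda_i,\qquad Y=Z\sum_i\frac{g_i}{\lambda_i},\qquad Z=\frac{m_1m_2m_3}{\Pi}, \tag{5}
$$

$$
h_i=\sum_\alpha\frac{|V_{\alpha i}|^2}{\ell_\alpha},\qquad g_i=\sum_\alpha\ell_\alpha|V_{\alpha i}|^2 .
$$

Both $X$ and $Y$ are linear in $\cos\delta$, and $Y$ extends continuously to a massless neutrino. The discriminant is

$$
\Delta(X,Y,Z)=(X^2-4Y)(Y^2-4XZ)+2XYZ-27Z^2. \tag{6}
$$

**Theorem 1.** *A factorizable texture with signs $S_k$ exists if and only if*

$$
H_ku=\rho Du,\qquad u^\dagger Du=0 \tag{7}
$$

*has a solution with $u\ne0$ and $\rho\in\mathbb C$. If $\Delta>0$ there is none. If $\Delta<0$ there are exactly two up to scale: $\rho$ is either nonreal root, and $u$ is a nonzero column of $\mathrm{adj}(H_k-\rho D)$. When all $m_ip_i\neq0$,*

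$$
e^{i\alpha_i}\propto\frac{\lambda_i}{m_i}\frac{p_i}{p_i^*},\qquad
|m_{ee}|=\Big|\sum_i\lambda_iV_{ei}^2\,\frac{p_i}{p_i^*}\Big|. \tag{8}
$$

*Proof.* If $M_\nu=PM^0P$, comparing the eigenvectors of $M_\nu^\dagger M_\nu$ shows that $W^\dagger H_kW=P^*M^0P$. This matrix has the zeros of Eq. (1), which gives Eq. (7).

Conversely, construct $W$ from a solution of Eq. (7). Then $W^\dagger H_kW$ is Hermitian with those zeros, so it equals $P^*M^0P$ with $M^0$ real. The matrix $M_\nu=PM^0P$ has the required masses and mixing.

If $a$ and $d$ are the (1,2) and (3,3) entries of $W^\dagger H_kW$, then

$$
\det(H_k-xD)=-(a-xa_l)(a^*-xa_l^*)(d-xd_l). \tag{9}
$$

The roots are $\rho$, $\rho^*$ and $d/d_l$. Thus $\Delta\le0$, and $\rho$ is never a simple real root. For a nonreal root, the imaginary part of $u^\dagger H_ku=\rho\,u^\dagger Du$ gives $u^\dagger Du=0$. Finally, $q_i\propto\lambda_ip_i$, so Eq. (4) gives Eq. (8). ∎

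### C. Arbitrary phases

We write $A\succ0$ when $A$ is positive definite.

**Theorem 2.** *Let all $m_i>0$. The data $(\hat m,V)$ are incompatible with the class $D$ if and only if at least one of the following holds:*

*(a) $D-tH_k\succ0$ or $D^{-1}-tH_k^{-1}\succ0$, for some $k$ and some $t>0$;*

*(b) $D+tH_k\succ0$ and $D^{-1}+t'H_j^{-1}\succ0$, for some $j,k$ and some $t,t'>0$.*

In the neutrino mass basis, the principal minors of these matrices depend on $V$ only through $g_i$ and $h_i$. The test therefore uses only the masses and the $|V_{\alpha i}|^2$.

*Proof that (a) or (b) excludes the texture.* Suppose that a texture exists. Since $u^TNu=0$, the numbers $m_i|p_i|^2$ are the sides of a triangle, as noted in Ref. [5]. Hence $u^\dagger H_ku\ge0$, and $u^\dagger(D-tH_k)u\le0$. Together with the inversion symmetry, this rules out (a).

Now assume (b). Choose $\phi$ with $e^{2i\phi}d_\nu=|d_\nu|$, and consider $x=\gamma u+\xi e^{i\phi}w$ with $\gamma\in\mathbb C$ and $\xi\in\mathbb R$. The zeros give

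$$
x^\dagger Dx=\xi^2d_l,\qquad x^TNx=\xi^2|d_\nu|.
$$

These vectors form a real space of dimension three. We can therefore choose $x\ne0$ with $(U^\dagger x)_i$ purely imaginary for both $i\ne k$. Then $\mathrm{Re}\,x^TNx\le-x^\dagger H_kx$, so

$$
0<x^\dagger(D+tH_k)x\le\xi^2(d_l-t|d_\nu|).
$$

Thus $t<d_l/|d_\nu|$. Inversion gives $t'<|d_\nu|/d_l$, and so $tt'<1$.

On the other hand, let $-n_0$ be the negative eigenvalue of

$$
K=\hat m^{-1/2}V^\dagger DV\hat m^{-1/2}. \tag{10}
$$

Condition (b) says that $K+tS_k\succ0$ and $K^{-1}+t'S_j\succ0$. Replacing the sign matrices by the identity preserves positivity. Hence $t>n_0$ and $t'>1/n_0$, which contradicts $tt'<1$. ∎

The converse is proved in Appendix A, and the following consequence in Appendix B.

**Corollary.** *Fix $V$ and the squared-mass splittings. The least compatible value of the lightest neutrino mass is attained with factorizable phases. If it is positive, $\Delta=0$ there for some class and some $k$.*

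### D. A sum rule for the CP phases

The parameter count of Ref. [5] implies a relation among the twelve observables. It can now be written explicitly. Let $T=D^{-1}N^*D^{-1}N$, so that

$$
W^\dagger TW=(M_l^{-1}M_\nu^*)(M_l^{*-1}M_\nu).
$$

Both factors are triangular when the basis is ordered as $(1,3,2)$. Their diagonals show that $T$ has the eigenvalue $|a_\nu/a_l|^2$ twice and $|d_\nu/d_l|^2$ once. For positive masses, therefore,

$$
\Delta\Big(\sum_{\alpha\beta}\frac{|N_{\alpha\beta}|^2}{\ell_\alpha\ell_\beta},\;\;
Z^2\sum_{\alpha\beta}\ell_\alpha\ell_\beta|(N^{-1})_{\alpha\beta}|^2,\;\;Z^2\Big)=0. \tag{11}
$$

This relation is also sufficient whenever the multiple eigenvalue is positive and its eigenspace is a single line $\mathbb Cu$. Indeed, $DT$ is Hermitian, so an eigenvector that starts a Jordan chain obeys $u^\dagger Du=0$. The antilinear map $x\mapsto D^{-1}N^*x^*$ squares to $T$ and hence preserves that line. This is Eq. (3).

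## III. COMPARISON WITH THE OSCILLATION DATA

We express neutrino masses in meV and charged-lepton masses in MeV, with $(m_e,m_\mu,m_\tau)=(0.511,\,105.66,\,1776.9)$. The general bounds below hold for every $\delta$ throughout the region

$$
0.285\le s_{12}^2\le0.325,\qquad 0.020\le s_{13}^2\le0.024,\qquad 0.43\le s_{23}^2\le0.59,
$$

$$
72\le\Delta m_{21}^2\le77,\qquad 2370\le|\Delta m_{31}^2|\le2560, \tag{12}
$$

where $s_{ij}=\sin\theta_{ij}$. This region contains the $3\sigma$ ranges of Ref. [1]. In it,

$$
0.658<|V_{e1}|^2<0.701,\qquad 0.278<|V_{e2}|^2<0.319,\qquad |V_{\tau2}|^2<0.52.
$$

The best-fit values [1] of $(s_{12}^2,s_{13}^2,s_{23}^2,\delta,\Delta m^2_{21},|\Delta m^2_{31}|)$ are

- NH: $(0.3033,\ 0.02212,\ 0.546,\ 194^\circ,\ 74.2,\ 2506)$;
- IH: $(0.3033,\ 0.02231,\ 0.557,\ 277^\circ,\ 74.2,\ 2440)$.

Tables I and II follow by direct substitution in Eqs. (5) and (6).

**Table I.** Coefficients of Eq. (5) at the best-fit points.

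| Hierarchy, class | $(h_1,h_2,h_3)$ | $(g_1,g_2,g_3)$ |
|---|---|---|
| NH, $e$ | $-(1.3324,\ 0.5766,\ 0.03799)$ | $(432.2,\ 604.6,\ 845.3)$ |
| NH, $\mu$ | $(1.3326,\ 0.5769,\ 0.03848)$ | $(416.0,\ 523.3,\ 732.5)$ |
| NH, $\tau$ | $(1.3339,\ 0.5839,\ 0.04809)$ | $-(415.3,\ 523.0,\ 732.4)$ |
| IH, $\mu$ | $(1.3317,\ 0.5776,\ 0.03875)$ | $(282.0,\ 677.7,\ 712.1)$ |

**Table II.** The discriminant in class $\mu$ at the best-fit points. A negative value means that an exact solution exists.

| Case | Lightest mass | $X$ | $Y$ | $Z$ | $\Delta$ |
|---|---|---|---|---|---|
| NH, $k=2$ | 0.2 | −2.778 | 1.829 | 0.00090 | +1.3 |
| NH, $k=2$ | 0.3 | −2.646 | 1.809 | 0.00135 | −0.8 |
| NH, $k=2$ | 4.3 | 2.109 | 1.235 | 0.0217 | −0.6 |
| NH, $k=2$ | 4.5 | 2.324 | 1.218 | 0.0229 | +0.8 |
| IH, $k=3$ | 15 | 98.4 | −12.28 | 0.422 | $-1.5\times10^5$ |

### A. Normal hierarchy

At the best-fit point and for $0\le m_1\le0.2$, Table I gives, for all nine choices of class and $k$,

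$$
|X|<8,\qquad 1.7<|Y|<2,\qquad Z<10^{-3},\qquad X^2-4Y>0.2 .
$$

Equation (6) then gives $\Delta>0$. By the Corollary and Table II, the least mass allowed with arbitrary phases satisfies

$$
0.2\ \text{meV}<m_1^{\min}<0.3\ \text{meV}. \tag{13}
$$

Away from the best fit, $m_1$ can vanish. Take $(0.29,\ 0.0235,\ 0.55,\ 180^\circ,\ 74,\ 2500)$, in which each entry lies within its $3\sigma$ range. For class $\mu$, $k=2$ and $m_1=0$ we get $X=-2.68$ and $Y=1.85$. Hence $\Delta=Y^2(X^2-4Y)<0$.

The NH fit of Ref. [2] provides an independent check. Its parameters $\delta_l=0.21492$, $\delta_\nu=0.64008$ and $m_1=2.57$ mean that $d_l=1394.9$ and $d=18.11$. Its phase $\Phi_{\ell1}=270^\circ$ makes $\rho$ purely imaginary, so Eq. (9) requires $Y/Z=d_l/d=77.0$. With the mixing angles reported there, Eq. (5) gives

$$
Y/Z=55.2-63.5\cos\delta .
$$

Thus $\cos\delta=-0.344$. This reproduces the magnitude of the reported $\sin(-69.85^\circ)$. It also fixes the quadrant, which the Jarlskog invariant used there leaves open: that point has $\delta\simeq-110^\circ$.

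### B. Inverted hierarchy

Put $\varepsilon^2=1-|u_e|^2$. Equation (2) and $d_l\le m_\tau$ give, for either hierarchy,

$$
|v_\alpha|=m_\alpha|u_\alpha|/|a_l|,\qquad |v_e|\le\sqrt{m_e/m_\mu}\,|u_e|\le0.07|u_e|. \tag{14}
$$

For IH the norm of $M_\nu$ is $m_2$. The $ee$ entry of $N=W^*M_\nu W^\dagger$ therefore obeys

$$
|m_{ee}|\le(2|u_ev_e|+\varepsilon^2)\,m_2\le(0.14+0.86\,\varepsilon^2)\,m_2 .
$$

Since $m_1>0.984\,m_2$, we also have

$$
|m_{ee}|\ge m_1|V_{e1}|^2-m_2(1-|V_{e1}|^2)>0.305\,m_2 .
$$

Hence $\varepsilon^2>0.19$ and $|u_e|^2<4.3(|u_\mu|^2+|u_\tau|^2)$.

In every class, $u^\dagger Du=0$ implies $m_\mu|u_\mu|^2\le m_e|u_e|^2+m_\tau|u_\tau|^2$. It follows that $|u_\mu|^2<17.2|u_\tau|^2$ and $|u_\tau|>0.102$. Then $|a_l|>181$ MeV, and Eq. (2) gives

$$
d_l<3\ \text{MeV}. \tag{15}
$$

Equation (14) now gives $|v_\mu|<0.247|v_\tau|$, $|v_e|<0.003|v_\tau|$ and $|v_\tau|>0.970$. Consequently,

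$$
|q_3|>0.970\,\big(|V_{\tau3}|-0.247|V_{\mu3}|-0.0005\big)>0.431. \tag{16}
$$

Moreover $a_\nu\ne0$. Otherwise $u$ would be a massless $\nu_3$, for which $u^\dagger Du=g_3\neq0$. Using Eq. (4) in the triangle inequality $|p_3q_3|\le|p_1q_1|+|p_2q_2|$, we obtain

$$
\frac{m_3}{m_1}\ge\frac{|q_3|^2}{1-|q_3|^2}>0.228,\qquad\text{so}\qquad m_3>11\ \text{meV},\quad \sum_im_i>0.11\ \text{eV}. \tag{17}
$$

At the best-fit point Eq. (16) gives $|q_3|>0.461$. Together with Table II,

$$
13.8\ \text{meV}<m_3^{\min}<15\ \text{meV}. \tag{18}
$$

Thus IH solutions exist well below the 40 meV found in Ref. [5]. They all have $d_l<0.002\,m_\tau$, a corner that a scan can easily miss.

The IH family of Ref. [2], by contrast, contains no solution. For factorizable phases with $k=1$, Eq. (7) gives $v^\dagger H_1^{-1}v=0$, so $|q_1|^2\ge m_1/(m_1+m_2)>0.49$. This contradicts

$$
|q_1|\le\sqrt{1-|V_{e1}|^2}+|v_e|<0.66 .
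$$

The discrepancy comes from the labeling in Ref. [2]. The columns of its IH mixing matrix belong to $(\nu_3,\nu_1,\nu_2)$, while the angles are extracted as for $(\nu_1,\nu_2,\nu_3)$.

## IV. PHENOMENOLOGICAL IMPLICATIONS

### A. Neutrinoless double beta decay

In the exact $S_3$ limit, $d_l$ is the only nonzero entry of $M_l$ and equals $m_\tau$. We impose only the much weaker condition $d_l\ge m_\mu$, which holds automatically in class $e$. By Eq. (15), the hierarchy is then normal.

Evaluating $u^\dagger(D-\ell_\mu)(D-\ell_\tau)u$ with Eq. (2) gives

$$
|u_e|^2=\frac{1-\ell_e/d_l}{(1-\ell_e/\ell_\mu)(1-\ell_e/\ell_\tau)}>0.99,
$$

so $\varepsilon<0.1$. Let $m_\beta^2=\sum_i|V_{ei}|^2m_i^2$, which is the squared norm of the first row of $N$. The equation $Nu=a_\nu v^*$ implies

$$
|u_e||m_{ee}|\le\varepsilon m_\beta+|a_\nu||v_e|,\qquad |a_\nu|\le m_\beta+\varepsilon m_3 .
$$

With Eq. (14), these give

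$$
|m_{ee}|\le0.171\,m_\beta+0.007\,m_3. \tag{19}
$$

Combining this with $|m_{ee}|\ge0.658\,m_1-0.319\,m_2-0.024\,m_3$, we find

$$
0.658\,m_1\le0.319\sqrt{m_1^2+77}+0.171\sqrt{m_1^2+86.1}+0.031\sqrt{m_1^2+2560}.
$$

At $m_1=17$ the left side is 11.19 and the right side is 11.07. The ratio of the right side to the left decreases with $m_1$. For arbitrary phases, therefore,

$$
m_1<17\ \text{meV},\qquad \sum_im_i<90\ \text{meV},\qquad |m_{ee}|<3.7\ \text{meV}. \tag{20}
$$

For $m_1\le3$ meV, which covers the NH solutions of Ref. [2], Eq. (19) gives $|m_{ee}|<2.1$ meV. The range 3.1–3.7 meV quoted there is not attainable at those points.

### B. CP violation in neutrino oscillations

**Theorem 3.** *Take NH, any point of the region (12) and any $\delta$. The family of Ref. [2] reproduces these data exactly for some $m_1$. In class $e$ there is also a factorizable solution with $m_1<4$ meV.*

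*Proof.* Take $k=2$. On an interval of positive $m_1$ where $\Delta\ge0$, the roots are real with product $Z>0$. The number of positive roots is then constant, and equals one or three. If it equals one and $X>0$, writing the roots as $r,-s,-s'$ gives $r>s+s'$, and hence $Y=ss'-r(s+s')<0$.

At $m_1=0$ we have $(H_2)_{ee}/m_e<-2.2$, and at $m_1=4$ we have $(H_2)_{ee}/m_e>1$. At both points, the other two terms of $X=\sum_\alpha(H_2)_{\alpha\alpha}/\ell_\alpha$ total less than $0.52$ in modulus.

In class $e$, both $X$ and $Y$ are positive for small $m_1$, since $g_1>0$. If the roots are real there, all three are positive. But $X<0$ at $m_1=4$. Hence $\Delta<0$ somewhere in between.

In class $\mu$, suppose that $\Delta\ge0$ for all $m_1>0$. Since $X<0$ for small $m_1$, exactly one root is positive throughout. As $m_1\to\infty$,

$$
\frac X{m_1}\to\sum_\alpha\frac{1-2|V_{\alpha2}|^2}{\ell_\alpha}>0.69,\qquad
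\frac{m_1Y}Z\to\sum_\alpha\ell_\alpha(1-2|V_{\alpha2}|^2)>-180 .
$$

However, $Y<0$ and Newton's inequality $Y^2\ge3XZ$ force the second limit below $-\sqrt{3\times0.69\,\Pi}<-440$. This is a contradiction, so $\Delta<0$ for some $m_1$. Theorem 1 gives the solutions in both classes. ∎

A measurement of $\delta$ at T2K, NOνA or DUNE therefore cannot by itself exclude the texture. It fixes the allowed values of $m_1$ through Eq. (6) or Theorem 2. For factorizable phases with given signs and $m_1$, it then fixes the Majorana phases up to a twofold choice through Eq. (8).

## V. CONCLUSIONS

We have given a necessary and sufficient test, in terms of masses and oscillation parameters, for the lepton texture of the ν2HDM⊗$S_3$ with arbitrary phases. We have also obtained the exact sum rule (11) and, for factorizable phases, closed formulas for the Majorana phases.

These results replace the fitted ranges of Ref. [2]. The Dirac phase is unrestricted for NH. At the current best fits, the least allowed neutrino mass lies between 0.2 and 0.3 meV for NH, and between 13.8 and 15 meV for IH. If $(M_l)_{33}\ge m_\mu$, the texture requires NH, $\sum m_i<90$ meV and $|m_{ee}|<3.7$ meV.

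The exclusions apply to any theory that produces Eq. (1) at low energy. The existence statements treat the entries of Eq. (1) as free, and a particular seesaw or unified completion may restrict them further. Renormalization-group effects have not been included.

## APPENDIX A: COMPLETION OF THE PROOF OF THEOREM 2

Assume that the data are incompatible with $D$. We show that (a) or (b) holds. The proof uses the sign type of an eigenvector in an indefinite inner product [9], and a product test familiar from the theory of Harnack curves [10]. The properties needed are derived here.

**1. Types of zeros.** Consider

$$
f(z)=\det\big(K-\mathrm{diag}(z_1,z_2,z_3)\big),\qquad |z_1|=|z_2|=|z_3|=\kappa>0 .
$$

With $y=\hat m^{1/2}p$, Eq. (4) says that a texture exists exactly when some zero of $f$ has a kernel vector $y\ne0$ with $y^\dagger Ky=0$. By assumption, $K$ is thus definite on each kernel. Call the zero positive or negative accordingly.

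A limit of unit kernel vectors is a kernel vector, so the zeros of each type form a closed set. The type is therefore constant on any connected set of zeros.

**2. Real zeros.** A real zero has the form $z=\kappa\sigma$, where $\sigma$ is a vertex of the cube $\{\pm1\}^3$. We identify sign matrices with vertices and label each real zero by its value of $\kappa$.

For a sign matrix $S$, the matrix $SK$ is self-adjoint with respect to the form $K$. A nonreal eigenvalue or a Jordan block would give an eigenvector with $y^\dagger Ky=0$. Hence $K$ and $S$ are simultaneously diagonalizable by congruence.

For $S=1$ there is a negative zero $n_0$ at $(-,-,-)$, and there are two positive zeros at $(+,+,+)$. For $S=S_k$, write $K\simeq\mathrm{diag}(-n_k,r_k,r_k')$ with $n_k,r_k,r_k'>0$. The zero $n_k$ is negative and the other two are positive. There are two cases.

- **Case A:** $S_k\simeq\mathrm{diag}(-1,1,1)$. All three zeros lie at the vertex $S_k$. If $n_k$ is below both $r_k$ and $r_k'$, then $K-tS_k\succ0$ for some $t>0$. If it is above both, then $K^{-1}-tS_k\succ0$ for some $t>0$. Either way (a) holds.
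- **Case B:** $S_k\simeq\mathrm{diag}(1,-1,1)$. The zeros $n_k,r_k$ lie at $-S_k$, and $r_k'$ lies at $S_k$. If $n_k<r_k$, then $K+tS_k\succ0$ for some $t>0$. If $n_k>r_k$, then $K^{-1}+t'S_k\succ0$ for some $t'>0$.

**3. Pairing lemma.** *List the real zeros at the four vertices of one face of the cube by increasing $\kappa$, with multiplicity. They fall into consecutive pairs of equal type, and zeros of opposite type have different $\kappa$.*

By symmetry, take a face with $\sigma_1$ fixed. Let $f_{\pm\pm}=f(\kappa\sigma_1,\pm\kappa,\pm\kappa)$ and

$$
F(\kappa)=f_{++}f_{+-}f_{-+}f_{--}.
$$

This real polynomial is positive at $\kappa=0$ and for large $\kappa$. The set $\{\kappa>0:F\le0\}$ is thus a finite union of disjoint closed intervals, possibly points. Each contains an even number of roots, counted with multiplicity. It suffices to show that the zeros of $f$ with $z_1=\kappa\sigma_1$ and $\kappa$ in one such interval form a connected set.

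Put $z_j=\kappa e^{2i\varphi_j}$ for $j=2,3$, with $\varphi_j$ defined modulo $\pi$. Since $f$ is affine in each $z_j$, the equation $f=0$ becomes

$$
f_{++}\cos\varphi_2\cos\varphi_3=f_{--}\sin\varphi_2\sin\varphi_3,
$$

$$
f_{-+}\sin\varphi_2\cos\varphi_3=-f_{+-}\cos\varphi_2\sin\varphi_3 .
$$

If $F<0$, these equations fix the product and the ratio of the two tangents. There is exactly one pair of solutions, related by complex conjugation of $z$.

If $F=0$, we may assume $f_{++}=0$, after shifting the angles by $\pi/2$ if necessary. When $f_{--}\ne0$, the solutions are the point $(0,0)$ and possibly the circles $\varphi_2=0$ and $\varphi_3=0$ through it. When $f_{--}=0$, only the second equation remains. It defines one closed curve, two crossing circles or the whole torus. All these sets are connected.

Modulo conjugation, the compact set of zeros over the interval therefore has nonempty connected fibers, and so its quotient by conjugation is connected. The set also contains a real zero, which conjugation fixes. Hence the set itself is connected, and the lemma follows.

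**4. Counting.** The face $\sigma_1=+$ contains $n_1$ if index 1 is in case B. For $k=2,3$, it contains $n_k$ if index $k$ is in case A. By the lemma, the number of indices in case A is therefore odd.

Suppose all three are in case A. The face $\sigma_1=-$ then contains only $n_0,n_1,r_1,r_1'$. The lemma puts $r_1$ and $r_1'$ on the same side of $n_1$, so (a) holds.

Otherwise, relabel so that only index 1 is in case A. If (a) fails, we may take $r_1<n_1<r_1'$. The positive zeros on the face $\sigma_1=-$ are $r_1,r_1',r_2,r_3$, and an even number of them lie below $n_1$. After exchanging labels 2 and 3 if necessary,

$$
r_2<n_1<r_3 .
$$

The face $\sigma_2=+$ contains $r_2$, and its only negative zeros are $n_1$ and $n_2$. These two must be adjacent, so $r_2<n_2$. In the same way, the face $\sigma_3=+$ gives $n_3<r_3$. By case B, condition (b) holds with $k=3$ and $j=2$. ∎

## APPENDIX B: THE LEAST ALLOWED NEUTRINO MASS

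The compatible values of the lightest mass form a closed set, because $W$ and the $\alpha_i$ range over a compact set. Let $m_*$ be the least one.

If $m_*=0$, then $\det M_\nu=-a_\nu^2d_\nu=0$. When $d_\nu=0$, the three remaining phases factorize. When $a_\nu=0$, we have $Nu=0$ and hence $H_ku=0$, so Eq. (7) holds with $\rho=0$.

If $m_*>0$, approach it from below. Along a subsequence, the same alternative of Theorem 2 holds with the same indices. The parameters $t,t'$ stay away from zero and infinity, because $D$, $H_k$ and their inverses are indefinite. In the limit, the matrices involved are positive semidefinite.

Since $m_*$ is compatible, at least one of these matrices cannot be made positive definite by changing its parameter. Suppose it is $D\pm tH_k$. Its kernel is nonzero. The form $H_k$ cannot be definite on that kernel, since a small change of $t$ would then make the matrix positive definite.

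The kernel therefore contains $u\ne0$ with $u^\dagger H_ku=u^\dagger Du=0$. This is Eq. (7) with real $\rho$, and Eq. (9) gives $\Delta=0$. For $D^{-1}\pm tH_k^{-1}$, the same argument gives a kernel vector $v$, and $u=D^{-1}v$ solves Eq. (7) with real $\rho$. ∎

## References

[1] M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.

[2] E. Barradas-Guevara, O. Félix-Beltrán, F. Gonzalez-Canales and M. Zeleny-Mora, arXiv:1704.03474.

[3] Z.-z. Xing and H. Zhang, Phys. Lett. B **569**, 30 (2003); K. Matsuda and H. Nishiura, Phys. Rev. D **74**, 033014 (2006).

[4] *Texture 4 zero Fritzsch-like lepton mass matrices*, arXiv:hep-ph/0703005; *Majorana neutrinos and non minimal lepton mass textures*, arXiv:1402.1598.

[5] G. C. Branco, D. Emmanuel-Costa, R. González Felipe and H. Serôdio, Phys. Lett. B **670**, 340 (2009), arXiv:0711.1613.

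[6] S. Dev, S. Kumar, S. Verma and S. Gupta, arXiv:0810.3083; S. Dev, S. Kumar, S. Verma, S. Gupta and R. R. Gautam, arXiv:1203.1403.

[7] Z.-Q. Chen, W.-H. Jiang and Y.-L. Zhou, arXiv:2606.24571.

[8] C. Mehl, *Anti-triangular and anti-m-Hessenberg forms for Hermitian matrices and pencils*, Linear Algebra Appl. **317**, 143 (2000).

[9] I. Gohberg, P. Lancaster and L. Rodman, *Indefinite Linear Algebra and Applications* (Birkhäuser, 2005).

[10] R. Kenyon and A. Okounkov, Duke Math. J. **131**, 499 (2006).
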